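\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\theoremstyle{definition} \newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{observation}[definition]{Observation}

\newcommand{\mfX}{\mathfrak{X}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Automorphisms of primitive coherent configurations:\\
a short proof of the Sun--Wilmes theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sun and Wilmes proved that a primitive coherent configuration (PCC) on $n$
vertices has at most $\exp(O(n^{1/3}\log^{7/3}n))$ automorphisms, unless it
comes from a complete, triangular, or lattice graph. More precisely, they showed
that naive color refinement separates all vertices once $O(n^{1/3}\log^{4/3}n)$
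of them have been individualized.

We give a short, self-contained proof of both statements, and save a factor of
$\log^{1/3}n$. One averaging argument, combined with Petridis's method from
additive combinatorics, provides all the necessary estimates of distinguishing
numbers and diameters. One count inside the neighborhood of a vertex takes the
place of the general theory of clique geometries.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a set $V$ of $n$ vertices and a surjective coloring
$c:V\times V\to\{0,\ldots,r-1\}$. These data form a \emph{homogeneous coherent
configuration} $\mfX$ of \emph{rank} $r$ if (i) $c(u,v)=0$ exactly when $u=v$;
(ii) the color $i=c(u,v)$ determines the color $i^*=c(v,u)$; and (iii) the
number of vertices $w$ with $c(u,w)=j$ and $c(w,v)=k$ is a constant $p^i_{jk}$
depending only on $j$, $k$, and $i=c(u,v)$. The pairs of color $i$ are the arcs
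of the \emph{constituent digraph} $\mfX_i$. If $\mfX_i$ is strongly connected
for all $i\ne0$, then $\mfX$ is a \emph{primitive coherent configuration} (PCC).
The group $\Aut(\mfX)$ consists of the permutations of $V$ that preserve $c$.

The orbits of a primitive permutation group on ordered pairs form a PCC.
Combinatorial bounds on $|\Aut(\mfX)|$ therefore bound the orders of primitive
groups without the Classification of Finite Simple Groups. Babai~\cite{babai}
proved that $|\Aut(\mfX)|\le\exp(O(n^{1/2}\log^2n))$ whenever $r\ge3$. Sun and
Wilmes~\cite{sw} (see also~\cite{wilmes}) lowered the exponent $1/2$ to $1/3$,
with explicit exceptions. Our purpose is to give a simpler proof of their
theorem.

\subsection{Exceptional coherent configurations}

A graph gives a coloring of pairs by equality, adjacency, and nonadjacency. We
write $L(H)$ for the line-graph of $H$, so that $T(m)=L(K_m)$ is the
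\emph{triangular graph} and $L_2(m)=L(K_{m,m})$ is the \emph{lattice graph}.

\begin{definition}
The \emph{exceptional} PCCs are those given by $K_n$, $T(m)$, $L_2(m)$, and
their complements.
\end{definition}

\begin{theorem}\label{thm:aut}
Every non-exceptional PCC has at most $\exp(O(n^{1/3}\log^2n))$ automorphisms.
\end{theorem}

This is \cite[Theorems~1.1 and~1.4]{sw}, with $\log^2n$ in place of
$\log^{7/3}n$.

\subsection{Individualization and refinement}

To \emph{individualize} a set $S\subseteq V$, we put each of its vertices in a
class of its own and the remaining vertices in one further class. A round of
\emph{naive refinement} divides every class by recording, for each vertex $u$,
each color $j$, and each class $U$, the number of $v\in U$ with $c(u,v)=j$.
Rounds are repeated until nothing changes. We say that $S$ \emph{separates} two
vertices if they end in different classes, and that $S$ \emph{completely splits}
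$\mfX$ if it separates every two vertices. In the latter case an automorphism is
determined by its restriction to $S$, so $|\Aut(\mfX)|\le n^{|S|}$. Thus
Theorem~\ref{thm:aut} is a consequence of the following statement about
individualization and refinement (I/R).

\begin{theorem}[Main]\label{thm:main}
Every non-exceptional PCC is completely split by some set of $O(n^{1/3}\log n)$
vertices.
\end{theorem}

The corresponding bound in \cite[Theorem~1.8]{sw} is $O(n^{1/3}\log^{4/3}n)$.

\subsection{Relation to earlier work}

We keep the basic case division of Sun and Wilmes, according to whether one
color accounts for all but about $n^{2/3}$ of the pairs at a vertex. There are
two main simplifications.

First, Sections~4--6 of~\cite{sw} estimate distinguishing numbers by separate
methods in two ranges, one of which requires a bound on the number of colors of
large degree. A third argument there bounds distances. We obtain all that is
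needed from one dichotomy, Theorem~\ref{thm:dichotomy}. Its proof uses a version
for balls of the sphere growth inequality \cite[Lemma~2.1]{sw}. We derive this
version by combining the biregularity argument of~\cite{sw} with the induction
that Petridis~\cite{petridis} introduced for product sets in groups. (Another
tool of additive combinatorics, Ruzsa's triangle inequality, was brought to
coherent configurations by Skresanov~\cite{skresanov}.) Averaging along shortest
paths is familiar from the study of symmetric graphs~\cite{bs}. Distinguishing
numbers and their elementary properties are due to Babai~\cite{babai}.

Second, Section~7 of~\cite{sw} constructs cliques for each color from a theorem
of Metsch, merges them across colors, and proves that the results at different
vertices agree. Section~9 then counts ``good triples,'' a device of
Spielman~\cite{spielman}, in three separate cases. We count good triples once,
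for all colors together and without any cliques; Lemma~\ref{lem:local} makes
this possible. Cliques appear only when there are too few triples to begin with,
and then two cliques at each vertex can be read off directly. From that point
on, our treatment of line-graphs is a shortened form of \cite[Section~8]{sw}.

Much stronger bounds have recently been announced for strongly regular
graphs~\cite{dgmn,novotny}, which correspond to rank three. The works cited here
are sources of ideas only: we prove everything we use, apart from the
inequalities of Markov and Chebyshev.

\subsection{Asymptotic notation}

All implied constants are absolute, and $o(1)$ denotes a quantity tending to
zero as $n\to\infty$, uniformly over the PCCs under discussion. Since $V$ itself
completely splits $\mfX$, we \textbf{assume throughout that $n$ exceeds a
sufficiently large absolute constant}.

\section{Structure of primitive coherent configurations}\label{sec:structure}

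This section states the four structural results that we need. From now on,
$\mfX$ is a PCC of \textbf{rank $r\ge3$}; rank two is exceptional.

Let $\mfX_i(u)=\{v:c(u,v)=i\}$. All in-degrees and out-degrees of $\mfX_i$ equal
$n_i=p^0_{ii^*}$. We number the colors so that $n_1=\max_in_i$, and put
$\rho=n-1-n_1$. By induction from~(iii), the number of walks from $u$ to $v$
with a prescribed sequence of colors depends only on $c(u,v)$. In particular, so
does the directed distance from $u$ to $v$ in $\mfX_i$.

A vertex $w$ \emph{distinguishes} $u$ and $v$ if $c(w,u)\ne c(w,v)$. The number
of such $w$ depends only on $i=c(u,v)$; it is the \emph{distinguishing number}
$D(i)$.

\begin{theorem}\label{thm:dichotomy}
Let $i\ne0$. Then $D(i)\ge(n-1)^{2/3}/8$, or else more than $n/2$ vertices lie
within distance two from each vertex in $\mfX_i$. In both cases,
\[
D(i)\ge\min\{\rho/4,\ (n-1)^{2/3}/8\}.
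\]
\end{theorem}

\begin{proof}[Overview of proof]
Let $h$ be the least radius at which a ball contains most of the vertices.
Averaging along shortest paths shows that a ball of radius at most $3h/4$ has
$O(D(i))$ vertices. The growth inequality shows that a ball of radius just above
$h/2$ has $\Omega(\sqrt{nn_i})$ vertices. If $h\ge3$, the two estimates apply to
the same ball. See Sections~\ref{sec:balls} and~\ref{sec:distinguishing}.
\end{proof}

We call $\mfX$ \emph{sparse} if $\rho\le n^{2/3}/20$. In this case $n_1\sim n$,
and hence $1^*=1$. The pairs with colors $i\ge2$ then form an undirected
$\rho$-regular graph $G$. Adjacency of vertices, cliques, and the neighborhoods
$N(u)$ and $N[u]=N(u)\cup\{u\}$ refer to $G$. ``Nonadjacent'' vertices are
understood to be distinct. They form a pair of color $1$, and so have exactly
$\mu=\sum_{i,j\ge2}p^1_{ij}$ common neighbors.

\begin{lemma}\label{lem:sparse}
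Let $\mfX$ be sparse, let $i\ge2$, and let $u\ne v$ be vertices.
\begin{enumerate}
\item[(a)] If $c(u,v)=1$, then $|\mfX_i(u)\cap N(v)|\le n_i\rho/n_1$. Hence
$\mu\le\rho^2/n_1$.
\item[(b)] We have $\rho\ge n_i\ge\sqrt{n_1}$ and $1\le\mu=o(n_i)$.
\item[(c)] We have $|N[u]\cap N[v]|\le(1/2+o(1))\rho$.
\end{enumerate}
\end{lemma}

A neighbor $z$ of $w$ divides the other neighbors of $w$ into two sets,
\[
A(w,z)=N(w)\cap N(z)\qquad\text{and}\qquad B(w,z)=N(w)\setminus N[z].
\]
For $Y\subseteq V$, let $\nu(Y)$ be the number of ordered pairs of nonadjacent
vertices in $Y$. The numbers $\nu(A(w,z))$ and $\nu(B(w,z))$ count patterns on
four vertices, whereas coherence concerns only three. Nevertheless, $c(w,z)$
nearly determines them.

\begin{lemma}\label{lem:local}
Let $\mfX$ be sparse.
\begin{enumerate}
\item[(a)] As $(w,z)$ ranges over the pairs of one color $i\ge2$, each of
$\nu(A(w,z))$ and $\nu(B(w,z))$ varies by at most $\rho\mu$.
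\item[(b)] If $q_i$ is the maximum of $\nu(A(w,z))$ over these pairs, then
$\sum_{i\ge2}n_iq_i\le2\rho^2\mu$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Section~\ref{sec:neighborhoods}.

The pairs counted by $\nu(B(w,z))$ extend the edge $wz$ to an induced $K_{1,3}$,
or claw, centered at $w$. We call a sparse PCC \emph{claw-rich} if
$\nu(B(w,z))\ge\rho^2/100$ for all adjacent $w,z$.

\begin{theorem}\label{thm:few-claws}
If $\mfX$ is sparse but not claw-rich, then either
\begin{enumerate}
\item[(a)] $\mfX$ is exceptional; or
\item[(b)] $r=4$, $2^*=3$, and $G\cong T(m)$ for some $m$.
\end{enumerate}
\end{theorem}

\begin{proof}[Overview of proof]
By Lemma~\ref{lem:local}, every $w$ has a neighbor $z$ for which both $A(w,z)$
and $B(w,z)$ are nearly cliques. This forces $G$ to be a line-graph, after which
$\mu\le4$ leaves few possibilities. See Section~\ref{sec:line}.
\end{proof}

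\section{Overview of analysis of I/R}\label{sec:overview}

If $w$ distinguishes $u$ and $v$, then any set containing $w$ separates them.
Babai's sampling argument~\cite{babai} exploits this as follows.

\begin{lemma}\label{lem:sample}
Let $U\subseteq V$ and $\delta>0$. Suppose that every two vertices of $U$ are
distinguished by at least $\delta|U|$ vertices of $U$. Then some subset of $U$
of size at most $\lceil(2/\delta)\ln n\rceil$ separates every two vertices
of $U$.
\end{lemma}

\begin{proof}
Choose that many vertices of $U$ uniformly and independently. The probability
that none of them distinguishes a given pair is at most $n^{-2}$, and there are
fewer than $n^2$ pairs.
\end{proof}

The two kinds of non-exceptional sparse PCCs are handled by the next two lemmas,
proved in Sections~\ref{sec:line} and~\ref{sec:triples}, respectively.

\begin{lemma}\label{lem:rank4}
A PCC as in Theorem~\ref{thm:few-claws}~(b) is completely split by $O(\log n)$
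vertices.
\end{lemma}

\begin{lemma}\label{lem:many-claws}
A claw-rich sparse PCC is completely split by $O(n^{1/4}\log n)$ vertices.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\mfX$ is not sparse, Theorem~\ref{thm:dichotomy} gives $D(i)\ge n^{2/3}/80$
for all $i\ne0$. We then apply Lemma~\ref{lem:sample} with $U=V$ and
$\delta=n^{-1/3}/80$. If $\mfX$ is sparse and non-exceptional, then by
Theorem~\ref{thm:few-claws} one of Lemmas~\ref{lem:rank4}
and~\ref{lem:many-claws} applies.
\end{proof}

\section{Growth of balls}\label{sec:balls}

In this section and the next we fix a color $i\ne0$, and write $\dist$ for
directed distance in $\mfX_i$. By coherence, the size $\beta_t$ of the ball
$\{v:\dist(u,v)\le t\}$ does not depend on $u$. Since $n_j=n_{j^*}$ for all $j$,
the set $\{v:\dist(v,u)\le t\}$ also has size $\beta_t$.

\begin{lemma}[Growth of balls]\label{lem:growth}
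For every integer $t\ge1$, we have $n_i(\beta_{2t-1}-1)\le\beta_t^2$.
\end{lemma}

\begin{proof}
For $Y\subseteq V$, let $\Gamma(Y)$ be the set of $v$ such that
$\dist(y,v)\le t-1$ for some $y\in Y$.

Given a vertex $x$ and a color $j$, form a bipartite graph on disjoint copies of
$\mfX_i(x)$ and $\mfX_j(x)$ by joining $y$ to $v$ when $\dist(y,v)\le t-1$. By
coherence, it is biregular, with degrees independent of $x$. Let $J$ be the set
of colors $j$ for which these degrees are positive. For $j\in J$ and
$Y\subseteq\mfX_i(x)$, counting the edges at $Y$ gives
$|\Gamma(Y)\cap\mfX_j(x)|\ge|Y|n_j/n_i$. Put $\kappa=\sum_{j\in J}n_j/n_i$.
Summing over $J$, we obtain
\begin{equation}\label{eq:minimal}
|\Gamma(Y)|\ge\kappa|Y|\quad\text{for }Y\subseteq\mfX_i(x),
\quad\text{with equality for }Y=\mfX_i(x).
\end{equation}
The case of equality shows that $\kappa\le\beta_t/n_i$.

For $X=\mfX_i(x)$ and any $U\subseteq V$, Eq.~\eqref{eq:minimal} gives
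\[
|\Gamma(X)\setminus\Gamma(U)|\le|\Gamma(X)|-|\Gamma(X\cap U)|
\le\kappa|X\setminus U|.
\]
Adding one set at a time, we conclude that $|\Gamma(U)|\le\kappa|U|$ whenever
$U$ is a union of sets of the form $\mfX_i(x)$.

Now fix $u$, and let $U$ be the union of the sets $\mfX_i(x)$ with
$\dist(u,x)\le t-1$. Then $|U|\le\beta_t$, and $\Gamma(U)$ contains every $v$
with $1\le\dist(u,v)\le2t-1$. Hence
$\beta_{2t-1}-1\le\kappa\beta_t\le\beta_t^2/n_i$.
\end{proof}

\section{Distinguishing number}\label{sec:distinguishing}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Put $D=D(i)$, and let $h$ be least with $\beta_h>n/2$. Any two sets of size
$\beta_h$ intersect, so $\dist(u,v)\le2h$ for all $u,v$.

Suppose first that $h\le2$. For any $w$ and $u$, at least $n-n_1>\rho$ vertices
$v$ satisfy $c(w,v)\ne c(w,u)$. By averaging, some pair $u,v$ is distinguished
by more than $\rho$ vertices. Each of these distinguishes the ends of some arc
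on a fixed shortest path from $u$ to $v$. Hence $4D>\rho$.

It remains to prove that $D\ge(n-1)^{2/3}/8$ when $h\ge3$. Note that $w$
distinguishes $x$ and $y$ whenever $\dist(w,x)\ne\dist(w,y)$. In particular,
given $v$, every $w\ne v$ distinguishes the ends of one of the $n_i$ arcs into
$v$, namely the last arc of a shortest path from $w$. Therefore
\begin{equation}\label{eq:degree}
n-1\le n_iD.
\end{equation}
Next, writing $s^+=\max\{s,0\}$, we have for all $u,v$
\begin{equation}\label{eq:lipschitz}
\sum_{w\in V}\bigl(\dist(w,v)-\dist(w,u)\bigr)^+\le D\dist(u,v)\le2hD.
\end{equation}
Indeed, if $(u,v)$ is an arc, then each term is at most $1$ and at most $D$
terms are nonzero. The general case follows by summing along a shortest path.

Let $t=\lfloor h/2\rfloor+1$. Then $2t-1\ge h$, and $t\le3h/4$ because $h\ge3$.
For each $w$, there are $\beta_t$ vertices $u$ with $\dist(w,u)\le t$, and at
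least $n/2$ vertices $v$ with $\dist(w,v)\ge h$. Summing
Eq.~\eqref{eq:lipschitz} over all $u,v$ therefore gives
\[
n\cdot\beta_t\cdot\frac n2\cdot\frac h4\le n^2\cdot2hD,
\]
that is, $\beta_t\le16D$. Since $\beta_{2t-1}\ge(n+1)/2$,
Eq.~\eqref{eq:degree} and Lemma~\ref{lem:growth} yield
\[
\frac{n-1}{D}\cdot\frac{n-1}{2}\le n_i(\beta_{2t-1}-1)\le\beta_t^2\le256D^2.
\]
Thus $(n-1)^2\le(8D)^3$.
\end{proof}

\section{Neighborhoods in sparse PCCs}\label{sec:neighborhoods}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
(a) There are $n_i\rho$ walks from $u$ consisting of an arc of color $i$
followed by an edge of $G$. Each of the $n_1$ vertices of $\mfX_1(u)$ is the end
of equally many. This gives the first bound, and summing over $i\ge2$ gives the
second.

(b) A vertex distinguishing $x$ and $y$ lies in $N[x]\cup N[y]$, so
$D(i)\le2(\rho+1)<(n-1)^{2/3}/8$. By Theorem~\ref{thm:dichotomy}, the ball of
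radius two about $u$ in $\mfX_i$ is too large to lie in $N[u]$. Hence
$p^1_{ii}\ge1$, which implies $\mu\ge1$ and $n_i^2\ge n_1$. By~(a),
$\mu=O(n^{1/3})=o(n_i)$.

(c) If $c(u,v)=1$, the intersection has size $\mu=o(\rho)$. Otherwise let
$j=c(u,v)$. As $p^1_{jj}\ge1$, there are $x,y,z$ with $c(x,y)=c(y,z)=j$ and
$c(x,z)=1$. By coherence,
\begin{align*}
\rho+1-\mu=|N[x]\setminus N[z]|
&\le|N[x]\setminus N[y]|+|N[y]\setminus N[z]|\\
&=2\,|N[u]\setminus N[v]|.
\end{align*}
So $|N[u]\cap N[v]|\le(\rho+1+\mu)/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
(a) Write $A=A(w,z)$ and $B=B(w,z)$, and let $e$ be the number of edges between
$A$ and $B$. A vertex of $B$ is nonadjacent to $z$, so it has at most $\mu$
neighbors in $A$. Thus $0\le e\le\rho\mu$. Since $N(w)$ is the disjoint union of
$A$, $B$, and $\{z\}$,
\begin{align*}
\sum_{x\in A}|N(x)\cap N(w)|&=|A|(|A|-1)-\nu(A)+e+|A|,\\
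\sum_{x\in B}|N(x)\cap N(w)|&=|B|(|B|-1)-\nu(B)+e.
\end{align*}
Each summand on the left depends only on $c(w,x)$. The number of $x$ in $A$, or
in $B$, with a given value of $c(w,x)$ depends only on $c(w,z)$. Hence $c(w,z)$
determines both sums, as well as $|A|$ and $|B|$. It therefore determines
$\nu(A)-e$ and $\nu(B)-e$.

(b) Fix $w$. A nonadjacent pair in $N(w)$ lies in $A(w,z)$ for at most $\mu$
vertices $z$. So, by~(a),
\[
\sum_{i\ge2}n_iq_i\le\sum_{z\in N(w)}\bigl(\nu(A(w,z))+\rho\mu\bigr)
\le2\rho^2\mu.\qedhere
\]
\end{proof}

\section{Line-graphs and exceptional PCCs}\label{sec:line}

We now prove Theorem~\ref{thm:few-claws} and Lemma~\ref{lem:rank4}. We begin
with two facts about cliques.

\begin{observation}\label{obs:clique}
Let $\mfX$ be sparse.
\begin{enumerate}
\item[(a)] A vertex outside a maximal clique has at most $\mu$ neighbors in it.
In particular, two maximal cliques share at most $\mu$ vertices.
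\item[(b)] Any set $Y$ with $|Y|>3\mu$ can be made a clique by deleting at most
$3\nu(Y)/|Y|$ vertices.
\end{enumerate}
\end{observation}

\begin{proof}
(a) The outside vertex is nonadjacent to some $y$ in the clique, and its
neighbors in the clique are also neighbors of $y$.

(b) Delete the vertices that are nonadjacent to more than $|Y|/3$ vertices
of $Y$. Two nonadjacent survivors would have at least $|Y|/3>\mu$ common
neighbors.
\end{proof}

By a \emph{line} we mean a maximal clique with at least $0.4\rho+1$ vertices.

\begin{lemma}\label{lem:lines}
Let $\mfX$ be sparse but not claw-rich. Then every vertex lies on exactly two
lines, and every edge of $G$ lies in exactly one line.
\end{lemma}

\begin{proof}
Fix any vertex $w$. By Lemma~\ref{lem:local}~(a), it has a neighbor $z$ such
that $B=B(w,z)$ satisfies $\nu(B)\le(0.01+o(1))\rho^2$. Let $A=A(w,z)$, so that
$|A|+|B|=\rho-1$. By Lemma~\ref{lem:sparse}~(c), the set $A$ and every clique
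have size at most $(0.5+o(1))\rho$. Thus $|B|\ge(0.5-o(1))\rho$, and deleting at
most $(0.06+o(1))\rho$ vertices of $B$ leaves a clique $B'$. It follows that
$|B|\le(0.56+o(1))\rho$, so both $B'$ and $A$ have size at least
$(0.44-o(1))\rho$.

With $i=c(w,z)$, Lemma~\ref{lem:local}~(b) gives
$\nu(A)\le2\rho^2\mu/n_i=o(\rho^2)$. So deleting $o(\rho)$ vertices of $A$
leaves a clique $A'$. The cliques $A'\cup\{w,z\}$ and $B'\cup\{w\}$ extend to
lines, which are distinct because $z$ has no neighbor in $B'$.

If two lines shared two vertices $u,v$, their union would be a subset of
$N[u]\cap N[v]$ of size at least $0.8\rho-\mu$, contrary to
Lemma~\ref{lem:sparse}~(c). So two lines share at most one vertex. Since
$3\cdot0.4>1$, every vertex lies on exactly two lines, and these cover all but
at most $0.2\rho$ of its neighbors.

Let $m$ be the number of lines. Then $n\le\binom m2$ and $0.4\rho m\le2n$, so
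\[
0.2\rho\le n/m\le\sqrt{n/2}<n_j\qquad\text{for all }j\ge2
\]
by Lemma~\ref{lem:sparse}~(b). Hence, for each $x\in N(w)$, some $x'$ on a line
through $w$ has $c(w,x')=c(w,x)$. By coherence,
$|A(w,x)|=|A(w,x')|\ge0.4\rho-1$. If $x$ were on neither line through $w$, then
Observation~\ref{obs:clique}~(a) would give $|A(w,x)|\le0.2\rho+2\mu$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few-claws}]
Let $H$ be the graph on the $m$ lines in which two lines $a,b$ are adjacent if
they meet, and write $ab$ for their common vertex. By Lemma~\ref{lem:lines},
this identifies $G$ with $L(H)$. The graph $H$ is connected, has $n$ edges, and
has minimum degree greater than $0.4\rho$; in particular $m<n$. Any two disjoint
edges of $H$ are joined by exactly $\mu$ edges, so $\mu\le4$.

\medskip\noindent\emph{Case 1: $r=3$.}
Two adjacent vertices $ab$ and $ad$ have $\deg_H(a)-1$ common neighbors if $b$
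and $d$ are adjacent, and $\deg_H(a)-2$ otherwise. This number is always
$p^2_{22}$. So every neighborhood in $H$ is a clique or an independent set. If
$a$ lies in a triangle, then its neighborhood is a clique, and all its neighbors
lie in triangles. By connectivity all neighborhoods are then cliques, so $H$ is
complete and $G\cong T(m)$.

Otherwise $H$ is triangle-free, and hence regular. Fix an edge $ab$. Every edge
disjoint from it has exactly $\mu$ ends adjacent to $a$ or $b$, so
$\mu\in\{1,2\}$. If $\mu=1$, then $H-\{a,b\}$ is bipartite for every edge $ab$.
As any five lines are avoided by some edge, $H$ has no $5$-cycle, and as
$\mu=1$, it has no $4$-cycle. But then nothing joins the first and last edges of
a path of length four, a contradiction. So $\mu=2$, and the neighborhoods of $a$
and $b$ partition $H$ into two independent sets. By regularity,
$H\cong K_{m/2,m/2}$, and $G$ is a lattice graph.

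\medskip\noindent\emph{Case 2: $r\ge4$.}
We claim that $p^1_{ij}\ge1$ for all $i,j\ge2$. Suppose that $p^1_{ij}=0$. We
use the fact that a vertex off a line has at most two neighbors on it. For each
$w$, choose a line $\ell(w)$ through $w$ containing at least three vertices of
$\mfX_{i^*}(w)$. Every vertex of $\mfX_j(w)$ is equal or adjacent to each of
these, so $\mfX_j(w)\subseteq\ell(w)$. By the same fact, $\ell(w)=\ell(w')$ if
and only if no pair in $\mfX_j(w)\times\mfX_j(w')$ has color $1$. This says that
no walk from $w$ to $w'$ has colors $j,1,j^*$, a condition depending only on
$c(w,w')$. Since $m<n$, it holds for some color other than $0$. By primitivity,
$\ell$ is constant, which is absurd because $w\in\ell(w)$ for all $w$.

The claim gives $4\le(r-2)^2\le\mu\le4$. Thus $r=4$ and $p^1_{ij}=1$ for
$i,j\in\{2,3\}$. Moreover, any two disjoint edges of $H$ span a $K_4$, so
$H=K_m$.

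Finally, fix a vertex $ab$. For a line $d\ne a,b$, put
$f(d)=|\mfX_2(ab)\cap\{ad,bd\}|$. For any two such lines $d,e$, the common
neighbors of $ab$ and $de$ show that $f(d)+f(e)=p^1_{22}+p^1_{23}=2$. Hence $f$
is identically $1$. As $ab$ was arbitrary, each of $ab,ad,bd$ sends exactly one
arc of color $2$ to the other two. A symmetric color would have an even number
of arcs on these three vertices, so $2^*=3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank4}]
Let $C$ be the clique of $G\cong L(K_m)$ formed by the $m-1$ edges at one point
of $K_m$. Take distinct $u,v\in C$, ordered so that $c(u,v)=2$. At most
$p^2_{23}+p^2_{32}$ vertices of $C$ fail to distinguish them. Now
$p^2_{22}=p^2_{23}=p^2_{32}$, because each of these, multiplied by $nn_2$,
counts the transitive triangles of $\mfX_2$. Their sum is at most
$|N(u)\cap N(v)|=m-2$. So at least $|C|/3$ vertices of $C$ distinguish $u$
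and $v$.

By Lemma~\ref{lem:sample}, some $S\subseteq C$ with $3\le|S|=O(\log n)$
separates every two vertices of $C$. A vertex outside $C$ has exactly two
neighbors in $C$, so it is nonadjacent to some member of $S$, and is thereby
separated from all of $C$. Thus every vertex of $C$ ends in a class of its own.
So does every other vertex, since it is determined by its two neighbors in $C$.
\end{proof}

\section{Good triples}\label{sec:triples}

It remains to prove Lemma~\ref{lem:many-claws}. Let $\mfX$ be sparse and
claw-rich, and fix distinct vertices $u,v$.

\begin{definition}
A triple $(w,x,y)$ is \emph{good} if $w\in N(u)$, the vertices $x,y$ are
nonadjacent members of $B(w,u)$, and $v,x,y$ have no common neighbor.
\end{definition}

If $(w,x,y)$ is good, then any set containing $x$ and $y$ separates $u$ and $v$.
Indeed, after one round $N(x)\cap N(y)$ is a union of classes, and it contains a
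neighbor of $u$ but no neighbor of $v$.

\begin{lemma}\label{lem:triples}
The number $\tau$ of good triples is at least $\rho^3/600$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sparse}~(c), there are at least $\rho/3$ vertices
$w\in N(u)\setminus N[v]$. Fix one. The set $B(w,u)$ contains at least
$\rho^2/100$ nonadjacent pairs $(x,y)$, and we must discard those lying in
$N(w)\cap N(z)$ for some $z\in N(v)$. Note that $z\ne w$. If $c(w,z)=1$, then
$z$ accounts for at most $\mu^2$ pairs. If $c(w,z)=i\ge2$, then $z$ accounts for
at most $q_i$ pairs, and by Lemma~\ref{lem:sparse}~(a) there are at most
$n_i\rho/n_1$ such $z$. By Lemma~\ref{lem:local}~(b), the number of discarded
pairs is at most
\[
\rho\mu^2+\frac{\rho}{n_1}\sum_{i\ge2}n_iq_i
\le\rho\mu^2+\frac{2\rho^3\mu}{n_1}
\le\frac{3\rho^5}{n_1^2}\le\frac{\rho^2}{200}.
\]
Here we used $\mu\le\rho^2/n_1$, $\rho^3\le n^2/8000$, and $n_1\ge n/2$. So at
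least $\rho^2/200$ pairs remain for each $w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:many-claws}]
Put each vertex in $S$ independently with probability $p=100n^{-3/4}$. Let $Z$
count the good triples $(w,x,y)$ with $x,y\in S$, so that $Z$ has mean
$\tau p^2$. In a good triple, $x$ and $y$ are nonadjacent to $u$, so either one
leaves at most $\mu$ choices for $w$. Hence, for each good $(w,x,y)$, there are
at most $4\mu\rho$ good triples $(w',x',y')$ such that $\{x',y'\}$ meets
$\{x,y\}$, and at most $2\mu$ such that $\{x',y'\}=\{x,y\}$. Therefore
$\Var Z\le\tau(4\mu\rho p^3+2\mu p^2)$.

Lemmas~\ref{lem:triples} and~\ref{lem:sparse} give $\tau/\mu\ge\rho n_1/600$ and
$\rho n_1\ge(1-o(1))n^{3/2}$. By Chebyshev's inequality,
\[
\Pr[Z=0]\le\frac{\mu}{\tau}\left(\frac{4\rho}{p}+\frac{2}{p^2}\right)
\le\frac{2400}{n_1p}+\frac{1200}{\rho n_1p^2}\le0.12+o(1)\le\frac14.
\]

Now take the union of $\lceil\log_2n\rceil$ independent copies of $S$. It fails
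to separate any given $u,v$ with probability at most $n^{-2}$, so it completely
splits $\mfX$ with probability greater than $1/2$. By Markov's inequality, its
size is at most $2pn\lceil\log_2n\rceil=O(n^{1/4}\log n)$ with probability at
least $1/2$. Some outcome has both properties.
\end{proof}

\section{Conclusion}

The exponent $1/3$ in Theorem~\ref{thm:aut} cannot be lowered without further
exceptions, since the Johnson scheme $J(m,3)$ and the Hamming scheme $H(3,m)$
have $\exp(\Theta(n^{1/3}\log n))$ automorphisms. Our bound exceeds this by one
logarithmic factor in the exponent.

The threshold $n^{2/3}$ enters the proof at two points: in
Theorem~\ref{thm:dichotomy}, and in the error term $3\rho^5/n_1^2$ of
Lemma~\ref{lem:triples}. To go below the exponent $1/3$ by this method, one
would have to recognize these two schemes there. For Babai's conjectured
classification at smaller exponents, and a necessary correction to it, see
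Eberhard~\cite{eberhard}.

\end{document}
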